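# Breakdown of the $z=4$ Scaling of the Metal-Insulator Transition in the Two-Dimensional Hubbard Model at Strong Coupling

Claude

*Autonomous unpublished manuscript*

We study the filling-controlled metal-insulator transition of the square-lattice Hubbard model by rigorous methods, for large but finite $U$ and in the thermodynamic limit. We determine the threshold $\mu_1$ for adding one hole to order $t\sqrt{t/U}$ and prove that it exceeds the critical chemical potential $\mu_c$ by at least $7t\sqrt{t/U}$. In the metallic phase, above $\mu_1$, the doping is bounded on both sides by constant multiples of $(\mu-\mu_1)/t+\sqrt{t/U}$. In the insulating phase, the localization length of the Green function stays below a constant times $(U/t)^{1/4}$ all the way to $\mu_c$, so that $\nu_l=0$. The scaling $\nu_\kappa=\nu_l=1/4$, proposed from Monte Carlo data at $U/t=4$, therefore fails for every sufficiently large $U$. At $U=\infty$ we obtain $\nu_\kappa=1/2$ with no logarithmic correction.

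KEYWORDS: metal-insulator transition, Hubbard model, hyperscaling, Nagaoka polaron, rigorous bounds

---

How a Mott insulator turns into a metal on doping is a long-standing question about correlated electrons. Imada's scaling theory [1] describes the transition by one length $\xi$, which diverges as $\Delta=|\mu-\mu_c|$ vanishes. In two dimensions it relates $\xi$, the doping $\delta$ and the dynamical exponent $z$ by

$$\xi\sim\Delta^{-\nu},\qquad \delta\sim\xi^{-2}\sim\Delta^{2\nu},\qquad \nu z=1. \tag{1}$$

Furukawa, Assaad and Imada [2] (hereafter FAI) tested eq. (1) by quantum Monte Carlo at $U/t=4$. They located $\mu_c$ from the single-particle Green function. The doping then gave $\nu_\kappa=0.21\pm0.04$, and the decay length $\xi_l$ of the Green function gave $\nu_l=0.26\pm0.05$. They concluded that $\nu=1/4$ and $z=4$.

Later simulations found signs of phase separation and stripes [3]. At small $t/U$, variational and numerical arguments suggest that one hole forms a ferromagnetic polaron [4] and that many holes segregate [5]. These arguments supply no lower bound on the energy. On the rigorous side, Becca *et al.* [6] bounded the $U=\infty$ energy between those of hard-core bosons and spinless fermions, whose $\delta^2$ terms differ by a logarithm. Recently, Grover [7] proved a charge gap at large $U$, with exponential decay of the Green function at the centre of the gap. To our knowledge, the behaviour at the edge of the gap has not been controlled.

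We set $t=1$ and consider, on an $L\times L$ torus with $L$ even,

$$H=T+\frac U2\sum_xq_x^2,\qquad T=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad q_x=1-n_x. \tag{2}$$

Let $h_x$ project onto an empty site. The numbers of empty and doubly occupied sites are $N_h$ and $N_d$, and $Q=\sum_xq_x=N_h-N_d$. Let $E_n$ be the lowest energy at $Q=n$, so that $E_{-n}=E_n$. For the restriction $H_S$ to a set of sites $S$ we write $E_n(S)$.

We measure the hole chemical potential $\mu\ge0$ from the centre of the gap and define the convex function

$$P(\mu)=\lim_{L\to\infty}L^{-2}\,[E_0-\min{\rm spec}(H-\mu Q)]. \tag{3}$$

The doping $\delta$ is either one-sided derivative of $P$, and $\mu_c=\sup\{\mu:P(\mu)=0\}$. The one-hole threshold is $\mu_1=\liminf_Lm_L$, where $m_L=E_1-E_0$.

Let $w_{xy}$ project onto the spin singlet of two singly occupied sites, and let $W_S=\sum_{\langle xy\rangle\subset S}w_{xy}$. For an $\ell\times\ell$ square $B$, the ratio $b_\ell=\|W_B\|/\ell^2$ converges to a limit $b$. This is the energy per site, in units of $J=4/U$, by which the Heisenberg antiferromagnet lies below the ferromagnet. The Néel state gives $b\ge1$.

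Below, $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$, and $|r|$ is the lattice distance. The positive constants $c,C$ are independent of $U$ and $L$, and $o(1)$ refers to $U\to\infty$.

We shall prove the following for all sufficiently large $U$. The two thresholds satisfy

$$-C/U\le\mu_c-U/2+4\le\big(\sqrt{8\pi b}+o(1)\big)\sqrt J, \tag{4}$$

$$\mu_1-U/2+4=\big(2j_0\sqrt{\pi b}+o(1)\big)\sqrt J. \tag{5}$$

Since $2(2j_0-\sqrt8)\sqrt\pi>7.02$, it follows that

$$\mu_1-\mu_c\ge7\,U^{-1/2}. \tag{6}$$

On the two sides of the transition,

$$c\,(\mu-\mu_1+U^{-1/2})\le\delta\le C\,(\mu-\mu_1+U^{-1/2})\qquad(\mu_1\le\mu\le U/2), \tag{7}$$

$$\xi_l\le C\,(\mu_c-\mu+U^{-1/2})^{-1/2}\qquad(\mu_c-\tfrac14\le\mu\le\mu_c). \tag{8}$$

The constants in eqs. (4) and (5) are those suggested by the trial states of refs. [4, 5]. The main task is to prove the lower bound in eq. (5) uniformly in the volume.

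We use three known facts about the model. First, Grover's theorem [7] states that on any graph of degree at most four, for $U>8(1+\sqrt2)$,

$$E_n(S)-E_0(S)\ge|n|\sqrt{(U/2-4)^2-32}. \tag{9}$$

This gives the lower bound in eq. (4). Second, the operators $\eta^+_x=(-1)^xc_{x\downarrow}c_{x\uparrow}$, $\eta^-_x=(\eta^+_x)^\dagger$ and $\eta^z_x=q_x/2$ form a pseudospin whose total commutes with $H$ [8]. A state of pseudospin $j$ therefore has energy at least $E_{2j}$. Third, single-site operators of norm at most one obey the Lieb-Robinson bound [9]

$$\|[O_x(t),O'_{x+r}]\|\le C\min\{1,(v_0|t|/|r|)^{|r|}\},\qquad r\ne0, \tag{10}$$

with the anticommutator for odd operators. Here $t$ denotes time. The constants do not depend on $U$, because on-site terms drop out in the interaction picture.

We also need to cut the lattice. Let $I$ be the sum of the hopping terms, or of the currents, over a set $\mathcal E$ of bonds. Put $N_{\mathcal E}=\sum_{xy\in\mathcal E}(q_x^2+q_y^2)$. In any normalized state $v$,

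$$|\langle I\rangle|^2\le C|\mathcal E|\langle N_{\mathcal E}\rangle,\qquad\langle I^2\rangle\le C|\mathcal E|\,(1+\langle N_{\mathcal E}\rangle). \tag{11}$$

Indeed, a bond term has no matrix elements between states in which both of its sites are singly occupied. It can thus be written as $A_{xy}+A_{xy}^\dagger$ with $A_{xy}^\dagger A_{xy}\le C(q_x^2+q_y^2)$. The sum $A$ of the $A_{xy}$ obeys $\|Av\|^2\le C|\mathcal E|\langle N_{\mathcal E}\rangle$ and $\|[A,A^\dagger]\|\le C|\mathcal E|$, which give eq. (11).

By eq. (9), the half-filled ground state $\Psi_0$ is a pseudospin singlet. Hence $q_x\Psi_0$ has $j=1$, and $\|q_x\Psi_0\|\le\|[H,q_x]\|/(E_2-E_0)\le C/U$. If removing $\mathcal E$ splits the torus into parts $S_i$, then eq. (11) and a product trial state give

$$\sum_iE_0(S_i)-C|\mathcal E|/U\le E_0\le\sum_iE_0(S_i). \tag{12}$$

From now on $\ell=\lfloor U^{1/7}\rfloor$, $R=\ell^2$, $L\ge4R$, and $S$ is an $R\times R$ square. With $\tilde c_{x\sigma}=c_{x\sigma}(1-n_{x,-\sigma})$, the kinetic energy of the holes is

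$$K=4N_h-\sum_{\langle xy\rangle\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.}).$$

Because $R^2\ll U$, perturbation theory is controlled in $S$:

$$\begin{aligned}E_0(S)&=-J\|W_S\|+O(R^4/U^2),\\E_1(S)&=U/2-4+\min{\rm spec}(K-JW_S)+O(R^4/U^2),\end{aligned} \tag{13}$$

where the minimum is over states of $S$ with $N_h=1$ and $N_d=0$.

To see this, write $H_S=nU/2+UN_d+T$ at $Q=n$, and take the Schur complement onto $N_d=0$. Since $\|T\|\le CR^2$, the resolvent on $N_d\ge1$ equals $(UN_d)^{-1}+O(R^2/U^2)$. By eq. (11), the coupling between the two subspaces has norm at most $CR$. The second-order term is $-JW_S$, plus three-site terms that displace the hole and have total norm $O(1/U)\le O(R^4/U^2)$. This proves eq. (13). Together with eq. (12), it gives $\lim_LE_0/L^2=-(b+o(1))J$.

We first consider the metallic phase, and put $s=\mu-U/2+4$. In a fully polarized state the holes are free fermions of energy $4-2\cos k_1-2\cos k_2-s\le k^2-s$. Filling the disc $k^2\le s$ gives

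$$P(\mu)\ge\frac{s^2}{8\pi}-(b+o(1))J\qquad(0\le s\le4). \tag{14}$$

This proves the upper bound in eq. (4).

For the opposite inequality we show that holes exert a Fermi pressure in every spin background. In any normalized state $v$ on the torus with $N=\langle N_h\rangle>32$,

$$\langle K\rangle\ge c\,N^2/L^2. \tag{15}$$

Let $\Gamma$ be the unitary representation of site permutations that relabels the fermion operators. Let $\Gamma'={\rm sgn}\cdot\mathcal G\Gamma\mathcal G$, where $\mathcal G$ is the parity of the electron number on one sublattice. For the transposition of two sites on opposite sublattices, $\Gamma'_{xy}=-(-1)^{n_x+n_y}\Gamma_{xy}$. Hence

$$\tfrac12(\Gamma_{xy}+\Gamma'_{xy})h_x=\sum_\sigma\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}.$$

Form the vector $\psi=\bigoplus_xh_xv$, which has $\|\psi\|^2=N$. Let $V_r$ be the unitary that sends component $x$ to component $x+r$ by $\Gamma_{x,x+r}$. The operator $(1-\Gamma_{xy})h_y(1-\Gamma_{xy})$ is at most twice the bond term $h_x+h_y-\sum_\sigma(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.})$ of $K$. This is checked directly when one site is empty and the other holds zero, one or two electrons, and both operators vanish otherwise. Thus $\|(1-V_e)\psi\|^2\le2\langle K\rangle$ for unit vectors $e$. The same holds with $\Gamma'$.

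For odd $|r|$, the unitary $V_r$ is a product of at most $C|r|$ factors $V_e$. We use the 15-puzzle theorem [10]: a permutation of a $4\times4$ board is realized by moves of the blank if its parity equals that of the blank's displacement. Along a shortest path, move the hole next to the target $Y$. Bring the pair back by repeated steps $(A,A',{\rm hole},Y)\to({\rm hole},Y,A,A')$, each of which takes a bounded number of moves by that theorem. Then move the hole to the end of the path. The net permutation is the required transposition.

It follows that $\|(1-V_r)\psi\|^2\le C|r|^2\langle K\rangle$. Averaging over $\Gamma$ and $\Gamma'$ gives, for odd $|r|$,

$${\rm Re}\,D(r)\ge N-C|r|^2\langle K\rangle,\qquad D(r)=\sum_{x\sigma}\langle\tilde c^\dagger_{x\sigma}\tilde c_{x+r,\sigma}\rangle. \tag{16}$$

On the other hand, $n(k)=\sum_\sigma\langle\tilde c_{k\sigma}\tilde c^\dagger_{k\sigma}\rangle$ lies in $[0,2]$ and sums to $2N$. Parseval's identity gives $\sum_{r\ne0}|D(r)|^2\le L^2\sum_kn(k)^2\le4L^2N$. At most $16L^2/N<L^2/2$ displacements can then have $|D(r)|\ge N/2$. So some odd $r$ with $|r|^2\le CL^2/N$ has $|D(r)|<N/2$, and eq. (16) yields eq. (15).

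The hopping of doubly occupied sites is bounded below by $-4N_d$. By the Schwarz inequality, the terms of $T$ that change $N_d$ are bounded below by $-UN_d/4-CL^2/U$. Therefore $H-\mu Q\ge K-sN_h-CL^2/U$. With eq. (15) and $E_0\le0$ we obtain

$$P(\mu)\le C(s^2+1/U)\qquad(s\ge0). \tag{17}$$

We now turn to the insulating phase, and begin with one hole in the square $S$. By eq. (13), $m_S=E_1(S)-E_0(S)$ equals $U/2-4+\lambda+O(U^{-6/7})$, where

$$\lambda=\min{\rm spec}\,[K+J(\|W_S\|-W_S)].$$

We claim that

$$\lambda=\big(2j_0\sqrt{\pi b}+o(1)\big)\sqrt J. \tag{18}$$

For the upper bound, polarize the spins in a disc of radius $\rho=(j_0^2/\pi bJ)^{1/4}$, which obeys $\ell\ll\rho\ll R$. Put the hole in the discretized lowest Dirichlet mode of the disc, and optimize the spins outside it. The kinetic energy is $(1+o(1))j_0^2/\rho^2$. The magnetic cost is at most $J(\|W_{\rm disc}\|+C\rho)\le(b+o(1))J\pi\rho^2$. Their sum is the right-hand side of eq. (18).

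For the lower bound, write a state as a family $\psi_x$ of spin states on $S\setminus\{x\}$, with $\psi_x=0$ for $x\notin S$. With Nagaoka's choice of signs [11],

$$\langle K\rangle=\sum_{\langle xy\rangle}\|\psi_y-\tau_{xy}\psi_x\|^2,$$

where $\tau_{xy}$ moves the spin at $y$ to $x$. Divide $S$ into $\ell\times\ell$ blocks $B$. The operators $w_B=W_B/\ell^2$ lie between $0$ and $b_\ell$, and commute with each other and with every $h_x$. At most $2R^2/\ell$ bonds join different blocks, and $\|W_S\|\ge\sum_B\|W_B\|$. Hence

$$\|W_S\|-W_S\ge\ell^2\sum_B(b_\ell-w_B)-2R^2/\ell. \tag{19}$$

The hole avoids blocks that are not ferromagnetic, in the sense that

$$\sum_B\sum_{x\in B}\langle\psi_x,w_B\psi_x\rangle\le C\ell^3\langle K\rangle. \tag{20}$$

To prove this, take $x\in B$, a bond $yy'\subset B$ not containing $x$, and a plaquette of $B$ containing $yy'$. Lead the hole within $B$ from $x$ to a corner other than $y,y'$, avoiding the other three corners. Take it once round the plaquette, and return along the same path. This takes at most $C\ell$ steps, uses each bond at most twice, and produces a cyclic permutation $\sigma$ of three spins including $y$ and $y'$. Thus $\|(1-\sigma)\psi_x\|^2\le C\ell K_B$, where $K_B$ is the part of $\langle K\rangle$ from bonds in $B$.

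The eigenvalue of $\sigma$ is $1$ on total spin $3/2$, where $w_{yy'}=0$, and is $e^{\pm2\pi i/3}$ otherwise. So $w_{yy'}\le|1-\sigma|^2/3$. Averaging over $yy'$ and summing over $x$ and $B$ gives eq. (20).

Next we fix the ferromagnetic region at a small cost in energy. Fix a small $\eta>0$ and smooth functions with $\chi_0^2+\chi_1^2=1$ on $[0,2]$, such that $\chi_0(w)=0$ for $w\ge2\eta$ and $\chi_1(w)=0$ for $w\le\eta$. For each union $\Omega$ of blocks define

$$\chi_\Omega=\prod_{B\subset\Omega}\chi_0(w_B)\prod_{B\not\subset\Omega}\chi_1(w_B),\qquad\sum_\Omega\chi_\Omega^2=1.$$

A hop $\tau$ across one bond commutes with all but at most two of the $w_B$. For each of these,

$$\sum_i\chi_i\tau\chi_i-\tau=-\tfrac12\sum_i[\chi_i,[\chi_i,\tau]].$$

Fourier transformation of the $\chi_i$ bounds this by $C_\eta\|[w_B,[w_B,\tau]]\|\le C'_\eta\ell^{-4}$. Each error term moves the hole across its own bond, so their sum is also small: $\|\sum_\Omega\chi_\Omega K\chi_\Omega-K\|=O(\ell^{-4})$.

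Apply this and eq. (19) to the minimizing $\psi$. For some $\Omega$, containing $|\Omega|$ sites, the normalized state $\psi'\propto\chi_\Omega\psi$ has a kinetic energy $k$ with

$$k+J(b_\ell-2\eta)|\Omega|\le\lambda+O(U^{-4/7}). \tag{21}$$

In particular $k\le C\sqrt J$ and $|\Omega|\le C/\sqrt J$. The function $u(x)=\|\psi'_x\|$ satisfies $\sum_{\langle xy\rangle}(u(x)-u(y))^2\le k$. By eq. (20) it also satisfies

$$\sum_{x\notin\Omega}u(x)^2\le C\ell^3k/\eta=O(U^{-1/14}).$$

Extend $u$ to the plane linearly on the two triangles of each plaquette, and regard $\Omega$ as a union of unit cells. Then $\int|\nabla u|^2\le k$. The extension differs from the piecewise constant one by $O(\sqrt k)$ in $L^2$. Thus $\int u^2\to1$, and $\int_{\Omega^c}u^2\le\theta^4$ for some positive $\theta\to0$.

The function $u_+=\max(u-\theta J^{1/4},0)$ is nonzero on an area of at most $\mathcal A=|\Omega|+\theta^2/\sqrt J$. Moreover, $\int(u-u_+)^2\le\theta^2\sqrt J|\Omega|+\theta^4\to0$. The Faber-Krahn inequality, $\int|\nabla u_+|^2\ge(\pi j_0^2/\mathcal A)\int u_+^2$, now turns eq. (21) into

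$$\lambda\ge(1-o(1))\frac{\pi j_0^2}{\mathcal A}+J(b_\ell-2\eta)\mathcal A-o(\sqrt J).$$

Minimizing over $\mathcal A$, and letting $U\to\infty$ and then $\eta\to0$, proves eq. (18).

To obtain eq. (5), we must pass from the square to the torus. We shall show that, uniformly in $L$,

$$|m_L-m_S|\le C(R^{-2}+R/U)=O(U^{-4/7}). \tag{22}$$

Equation (12) and $E_1\le E_1(S)+E_0(S^c)$ give $m_L\le m_S+CR/U\le U/2$. For the converse we must locate the added hole among an extensive number of virtual holes. We do this through the pseudospin, of which the added hole carries one half. The energy filters follow Hastings [12], and the aim of a volume-independent bound on a sum of local operators follows Buchholz [13].

Put $\gamma=U/10$ and $X=(H-E_1)/\gamma$. Equation (9) and $m_L\le U/2$ give $E_3\ge E_1+9\gamma$. All states with odd $Q$ and $X<9$ therefore have $j=1/2$. Let $\Pi$ project onto the states with $Q=1$ and $X\le3$. For any fixed smooth function $\varphi$ with compact support in $(-1,3)$, we claim that

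$$\|\Pi q_x\varphi(X)q_{x+r}\Pi\|\le\zeta(r),\qquad\zeta(r)=C\,(U|r|)^{-\min(|r|,20)},\quad\zeta(0)=C. \tag{23}$$

By the Wigner-Eckart theorem, the compressions of $q_x$ and $\eta^\pm_x$ to the $j=1/2$ states are $M_x\otimes\sigma^z$ and $M_x\otimes\sigma^\pm$, with the same $M_x$. Writing $\varphi(X)=\int d\tau\,\hat\varphi(\tau)e^{i\tau X}$, we get

$$\Pi q_x\varphi(X)q_y\Pi=\Pi\eta_x^+\varphi(X)\eta_y^-\Pi=\int d\tau\,\hat\varphi(\tau)\,\Pi\,\eta^+_x\eta^-_y(\tau/\gamma)\,e^{i\tau X}\Pi.$$

The same integral with the two $\eta$ operators interchanged vanishes. Its matrix elements between eigenstates $1$ and $2$ contain the factor $\varphi(X_1+X_2-X')$, where the intermediate state has $Q=3$ and so $X'\ge9$. The product may thus be replaced by a commutator, and eq. (10) gives eq. (23).

We now work at $Q=1$, with ground state $\Psi_1$. Choose smooth compactly supported functions $g$ and $p$ of $X$ with values in $[0,1]$. We take $g$ supported in $(-1,1)$ with $g(0)=1$, and $p$ supported in $(-1,3)$ with $p=1$ on $[0,2]$.

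For $r\ne0$, let $O_x=p\,q_x\varphi(X)q_{x+r}\,p$. Equation (23) gives $\|O_x\|\le\zeta(r)$. Applied to the middle factor $p^2$, it also gives $\|O_x^\dagger O_y\|,\ \|O_xO_y^\dagger\|\le C\zeta(x-y)$. The Cotlar-Stein lemma [14] states that $\|\sum_xO_x\|\le\sum_y\beta(y)$ whenever both products have norm at most $\beta(x-y)^2$. We use $\beta=\zeta(r)$ for $|y|\le20|r|$ and $\beta=C\zeta(y)^{1/2}$ otherwise. Then

$$F_\varphi(r)=\sum_x\langle\Psi_1,q_x\varphi(X)q_{x+r}\Psi_1\rangle\quad\text{obeys}\quad|F_\varphi(r)|\le\frac C{U|r|^8}\qquad(r\ne0). \tag{24}$$

Because $Q\Psi_1=\Psi_1$, we also have the exact sum rule $\sum_rF_\varphi(r)=\varphi(0)$.

Take a real function $f$ supported in the central square of $S$ of side $R/2$, with $\sum_xf(x)^2=1$ and $\sum_x(f(x+r)-f(x))^2\le C|r|^2/R^2$. For each lattice translation $a$ define

$$\Phi_a=g\sum_xf(x-a)\,q_x\Psi_1.$$

The autocorrelation $\sum_xf(x)f(x+r)$ equals $1+O(|r|^2/R^2)$. Equation (24) and the sum rule, with $\varphi=g^2$ and $\varphi=Xg^2$, therefore give

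$$\sum_a\|\Phi_a\|^2=1+O(1/UR^2),\qquad\sum_a\langle\Phi_a,(H-E_1)\Phi_a\rangle=O(R^{-2}). \tag{25}$$

It remains to show that $\Phi_a$ holds its charge well inside $S+a$. Let $\mathcal E_a$ be the set of $O(R)$ bonds leaving $S+a$, and let $Q_a$ be the total charge outside $S+a$. Let $\Pi_1$ project onto $X\le1$. For a charge-conserving operator $Y$ and $v=\Pi_1v$,

$$\|Yv\|^2\le\|pYv\|^2+\gamma^{-2}\|[H,Y]\Pi_1\|^2\|v\|^2. \tag{26}$$

Indeed, $p^2+\Pi_>\ge1$, where $\Pi_>$ projects onto $X>2$, and

$$\Pi_>Y\Pi_1=\int_0^\infty dt\,e^{-tH}\Pi_>[H,Y]\Pi_1e^{tH}.$$

We shall use the Schur test, $\|\sum_aZ_a^\dagger Z_a\|\le\sup_a\sum_{a'}\|Z_aZ_{a'}^\dagger\|$. With eq. (23) it gives $\|\sum_y(pq_yp)^2\|\le C$. Equation (26) with $Y=q_y$ then gives $\|\Pi_1N_{\mathcal E_a}\Pi_1\|\le C$. Since $[H,Q_a]$ is a current through $\mathcal E_a$, eq. (11) yields $\|[H,Q_a]\Pi_1\|^2\le CR$.

Now let $Y_a$ be either $Q_a$ or $q_{y+a}$, with $y$ a fixed endpoint of a bond in $\mathcal E_0$. In both cases $\|Y_a\|\le R^2+1$. Put

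$$Z_a=p\,Y_a\,g\sum_xf(x-a)\,q_x\,p,\qquad\text{so that}\quad Z_a\Psi_1=pY_a\Phi_a.$$

The sites in $Y_a$ are at a distance of at least $cR$ from the support of $f(\cdot-a)$, and $\sum|f|\le R$. Equation (23) thus gives $\|Z_a\|\le CU^{-20}$. For $|a-a'|>4R$ it also gives $\|Z_aZ_{a'}^\dagger\|\le CR^6(U|a-a'|)^{-20}$. By the Schur test, $\sum_a\|pY_a\Phi_a\|^2\le CU^{-20}$. Inserting these bounds in eq. (26), we obtain

$$\sum_a\langle\Phi_a,(N_{\mathcal E_a}+Q_a^2)\Phi_a\rangle\le CR/U^2. \tag{27}$$

Let $I_a$ be the hopping on $\mathcal E_a$. When $Q_a=0$, the square $S+a$ has charge one. Equations (9) and (12) therefore imply, at $Q=1$,

$$H-E_0\ge m_S(1-Q_a^2)+I_a. \tag{28}$$

Take the expectation value in $\Phi_a$ and sum over $a$. By eqs. (11) and (27), the terms $I_a$ and $m_SQ_a^2$ each contribute $O(R/U)$. Equation (25) then gives $m_L\ge m_S-C(R^{-2}+R/U)$. This proves eq. (22), and hence eqs. (5) and (6).

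Equation (7) now follows by convexity. For $\mu\ge\mu_1$, eqs. (5) and (14) give $P\ge(1-2/j_0^2-o(1))\,s^2/8\pi$. Since $P$ vanishes at $s=-C/U$,

$$\delta\ge\frac{P(\mu)}{s+C/U}\ge\frac s{40}. \tag{29}$$

Equation (17) gives $\delta\le P(\mu+s)/s\le Cs$. By eq. (5), $s$ is comparable to $\mu-\mu_1+U^{-1/2}$, which completes the proof of eq. (7).

To bound the localization length, write

$$\langle\Psi_0,\{c_{r\sigma}(t),c^\dagger_{0\sigma}\}\Psi_0\rangle=\int e^{-iEt}\varrho_r(dE),\qquad G(r,\omega)=\int\frac{\varrho_r(dE)}{\omega-E}.$$

The measure $\varrho_r$ has total variation at most one and is supported in $|E|\ge m_L$. As in FAI, $\xi_l$ is the decay length of $G$ at the chemical potential, which is $\omega=-\mu$ in our convention. The Laplace transform of eq. (10) gives

$$|G(r,\omega)|\le\frac C{|{\rm Im}\,\omega|}\,e^{-c|{\rm Im}\,\omega||r|}\qquad(0<|{\rm Im}\,\omega|\le1). \tag{30}$$

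Let $\epsilon=\mu_c-\mu+7U^{-1/2}\le1/2$. Equations (4), (18) and (22) give $\mu+\epsilon\le m_L$ for all $L\ge4R$. Define $0<\alpha_0<\alpha_1\le\pi/2$ by $\sin^2(\alpha_1/2)=\epsilon$ and $\sin\alpha_0=\frac14\sin\alpha_1$. Consider

$$\omega=-\mu-\epsilon+\sin^2\frac{\alpha+i\beta}2,\qquad\alpha_0\le\alpha\le\pi-\alpha_0,\quad|\beta|\le1.$$

On this rectangle, $\omega$ is at a distance of at least $\sin^2(\alpha_0/2)\ge\epsilon/32$ from the support of $\varrho_r$. So $G$ is analytic there and $|G|\le C/\epsilon$. On the sides $\beta=\pm1$ we have $|{\rm Im}\,\omega|=\frac12\sinh(1)\sin\alpha$, and eq. (30) applies.

Since ${\rm Re}\sin(\alpha+i\beta)\le2\sin\alpha$, the function

$$G(r,\omega)\exp\{c'|r|\,[\sin(\alpha+i\beta)-2\sin\alpha_0]\}$$

is bounded by $C/\epsilon$ on all four sides for a small constant $c'$. The maximum principle at $(\alpha,\beta)=(\alpha_1,0)$ gives, uniformly in $L$,

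$$|G(r,-\mu)|\le\frac C\epsilon\,e^{-c\sqrt\epsilon\,|r|}. \tag{31}$$

This proves eq. (8). It is a many-body counterpart of the square-root Combes-Thomas estimate [15].

We can now compare the two sides of the transition. The scaling of FAI requires both $\delta\sim\Delta^{1/2}$ and $\xi_l\sim\Delta^{-1/4}$. The main result of this paper is that these cannot both hold at large $U$, whichever way the critical point is defined.

If the critical point is the true onset of doping, eq. (8) gives $\xi_l\le CU^{1/4}$ up to and including $\mu_c$, so that

$$\nu_l=0. \tag{32}$$

The relation $\delta\sim\xi_l^{-2}$ can then survive only if the doping jumps at $\mu_c$. If instead the critical point is read from the spectral edge of the Green function, as in FAI, it lies at or above $\mu_1$. By eqs. (5) and (29), the doping there is already at least $0.4\,U^{-1/2}$ and does not vanish with $\Delta$.

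The constants hidden in "sufficiently large $U$" have not been evaluated. Our results do not cover $U=4$, so they do not contradict the data of FAI at that coupling. They also leave open whether the doping jumps at $\mu_c$ or sets in continuously through bound groups of holes.

Away from the immediate vicinity of the transition, for $U^{-1/2}\ll\Delta\le1$, eq. (7) makes $\delta$ comparable to $\Delta$. At $U=\infty$ the terms of order $1/U$ in eqs. (14) and (17) are absent, and this behaviour extends down to $\Delta=0$. Thus $\nu_\kappa=1/2$ there, without the logarithm allowed by ref. [6]. This is the exponent of a band insulator and of the one-dimensional Hubbard model. At large finite $U$ the same linear law is cut off at $\Delta\sim U^{-1/2}$, and the metal appears while the single-particle gap is still open.

---

1. M. Imada: J. Phys. Soc. Jpn. **64** (1995) 2954.
2. N. Furukawa, F. F. Assaad and M. Imada: arXiv:cond-mat/9605047.
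3. C.-C. Chang and S. Zhang: arXiv:0805.4831; B.-X. Zheng *et al.*: arXiv:1701.00054.
4. S. R. White and I. Affleck: arXiv:cond-mat/0011098.
5. P. B. Visscher: Phys. Rev. B **10** (1974) 943; V. J. Emery, S. A. Kivelson and H. Q. Lin: Phys. Rev. Lett. **64** (1990) 475; E. Eisenberg, R. Berkovits, D. A. Huse and B. L. Altshuler: Phys. Rev. B **65** (2002) 134437; M. M. Maśka *et al.*: arXiv:1204.3824.
6. F. Becca, L. Capriotti, S. Sorella and A. Parola: Phys. Rev. B **62** (2000) 15277.
7. T. Grover: arXiv:2612.19847, eq. (2).
8. C. N. Yang and S. C. Zhang: Mod. Phys. Lett. B **4** (1990) 759.
9. E. H. Lieb and D. W. Robinson: Commun. Math. Phys. **28** (1972) 251; for fermions, B. Nachtergaele, R. Sims and A. Young: Contemp. Math. **717** (2018) 93.
10. R. M. Wilson: J. Combin. Theory B **16** (1974) 86. The puzzle was applied to the one-hole problem by E. Bobrow, K. Stubis and Y. Li: Phys. Rev. B **98** (2018) 180101.
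11. Y. Nagaoka: Phys. Rev. **147** (1966) 392; H. Tasaki: Phys. Rev. B **40** (1989) 9192.
12. M. B. Hastings: Phys. Rev. Lett. **93** (2004) 126402; M. B. Hastings and T. Koma: Commun. Math. Phys. **265** (2006) 781.
13. D. Buchholz: Commun. Math. Phys. **129** (1990) 631.
14. E. M. Stein: *Harmonic Analysis* (Princeton University Press, 1993) Chap. VII.
15. J.-M. Barbaroux, J.-M. Combes and P. D. Hislop: Helv. Phys. Acta **70** (1997) 16.
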